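\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\E}{\mathcal{E}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Sharp mixed norm restriction estimates for the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that constant functions are the only maximizers of
  Vega's mixed norm extension inequality
  \begin{equation*}
    \|\widehat{f\,d\omega}\|_{L^{q}_{r}L^{2}_{\omega}(\mathbb{R}^{n})}
    \le C\|f\|_{L^{2}(\mathbb{S}^{n-1})}
  \end{equation*}
  in every dimension $n\ge2$ and for every exponent
  $\frac{2n}{n-1}<q<\infty$. This completes the solution of a problem
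  of Carneiro, Oliveira e Silva and Sousa, who treated even exponents
  and large exponents. We show that the weighted $L^{q}$ norms of the
  Bessel functions which govern the inequality decrease strictly with
  the angular momentum, and that they do so on each arch separately.
  As applications, we prove that constants are strict local maximizers
  of the endpoint Tomas--Stein inequality for all $n\ge60$, which with
  the theorem of Gon\c{c}alves and Negro gives local maximality in
  every dimension, and we find the best constant in a
  Birman--Schwinger bound for radial potentials.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Restriction estimates measure the decay of solutions of the Helmholtz
equation. They also control the jump of the free resolvent across the
spectrum, so their constants enter smoothing estimates and eigenvalue
bounds. The basic object is the extension operator
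\begin{equation*}
  \E f(x)=\int_{\Sph}e^{ix\cdot\omega}f(\omega)\,d\omega,
  \qquad x\in\mathbb{R}^{n},\quad n\ge2,
\end{equation*}
where $d\omega$ is surface measure. We write $\|f\|$ for the norm in
$L^{2}(\Sph)$. The Tomas--Stein theorem \cite{Tomas,Stein} states that
\begin{equation}\label{eq:TS}
  \textstyle
  \|\E f\|_{L^{q}(\mathbb{R}^{n})}\lesssim\|f\|,
  \qquad q\ge\frac{2(n+1)}{n-1}.
\end{equation}
The range becomes larger in the mixed norms
\begin{equation*}
  \|u\|_{L^{q}_{r}L^{2}_{\omega}}=
  \Bigl(\int_{0}^{\infty}\|u(r\,\cdot)\|^{q}\,r^{n-1}dr\Bigr)^{1/q}.
\end{equation*}
Indeed, Vega \cite{Vega} proved that
\begin{equation}\label{eq:vega}
  \textstyle
  \|\E f\|_{L^{q}_{r}L^{2}_{\omega}}\lesssim\|f\|,
  \qquad q>\frac{2n}{n-1},
\end{equation}
and $f=1$ shows that no smaller $q$ is possible.

The natural candidates for equality in the sharp forms of
\eqref{eq:TS} and \eqref{eq:vega} are the constant functions.
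For \eqref{eq:TS} they were shown to be maximizers by Foschi
\cite{Foschi} when $n=3$, $q=4$, and in \cite{CO,OQ} when
$3\le n\le7$ and $q\ge4$ is an even integer. These proofs write the
$L^{q}$ norm as the $L^{2}$ norm of a convolution, which requires $q$
to be even. At the endpoint $q=\frac{2(n+1)}{n-1}$, local maximality
of constants was proved in \cite{ChristShao} for $n=3$, in
\cite{CFOT} for $n=2$, and by Gon\c{c}alves and Negro \cite{GN},
with numerical assistance, in dimensions up to $60$.

The sharp form of \eqref{eq:vega} was first studied by Carneiro,
Oliveira e Silva and Sousa \cite{COS}, whose paper is the closest to
ours. With $\nu=\frac{n-2}{2}$, set
\begin{equation}\label{eq:Lambda}
  \Lambda_{k}=
  \Bigl(\int_{0}^{\infty}|r^{-\nu}J_{\nu+k}(r)|^{q}\,r^{n-1}dr
  \Bigr)^{1/q},
  \qquad k=0,1,2,\dots
\end{equation}
They observed that the best constant in \eqref{eq:vega} is
$(2\pi)^{n/2}\max_{k}\Lambda_{k}$, so that the problem is to order
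these integrals. They proved that constants are the only maximizers
when $q$ is an even integer, when $q=\infty$, and when $q>q_{0}(n)$,
where
\begin{equation*}
  \textstyle
  q_{0}(2)\le6.76,\qquad q_{0}(3)\le5.45,\qquad
  q_{0}(n)\le(\frac12+o(1))\,n\log n.
\end{equation*}
Ciccone and Sousa \cite{CS} lowered the thresholds in low dimensions.
The question left by these works is whether constants are the
maximizers for all admissible exponents. To our knowledge it has not
been answered in any dimension. One obstacle is that, as
$q\downarrow\frac{2n}{n-1}$, all the integrals \eqref{eq:Lambda}
diverge with the same leading term, so that
$\Lambda_{k}/\Lambda_{0}\to1$ for each $k$.

We answer the question affirmatively. Below, $f_{k}$ is the component
of $f$ in the space of spherical harmonics of degree $k$.

\begin{theorem}\label{the:main}
  Let $n\ge2$ and $\frac{2n}{n-1}<q<\infty$. Then
  \begin{equation}\label{eq:hier}
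    \Lambda_{0}>\Lambda_{1}>\Lambda_{2}>\cdots
  \end{equation}
  and for all $f\in L^{2}(\Sph)$
  \begin{equation}\label{eq:sharp}
    (2\pi)^{-n}\|\E f\|_{L^{q}_{r}L^{2}_{\omega}}^{2}\le
    \Lambda_{0}^{2}\|f\|^{2}
    -(\Lambda_{0}^{2}-\Lambda_{1}^{2})\|f-f_{0}\|^{2},
  \end{equation}
  with equality if $f=f_{0}$ or $f=f_{1}$.
  In particular, the best constant in \eqref{eq:vega} is
  $(2\pi)^{n/2}\Lambda_{0}$, and it is attained only by
  constant functions.
\end{theorem}

Thus we obtain the optimal stability constant as well.
We deduce \eqref{eq:hier} from a stronger statement, which
remains meaningful at $q=\frac{2n}{n-1}$. Let
$j_{\mu,1}<j_{\mu,2}<\cdots$ be the positive zeros of $J_{\mu}$,
let $j_{\mu,0}=0$, and consider the integral over the $l$-th
\emph{arch}
\begin{equation}\label{eq:arch}
  I_{l}(\mu)=\int_{j_{\mu,l-1}}^{j_{\mu,l}}|J_{\mu}(r)|^{q}\,r^{b}dr,
  \qquad l\ge1.
\end{equation}

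\begin{theorem}\label{the:arch}
  Let $n\ge2$, $\frac{2n}{n-1}\le q<\infty$ and $b=n-1-\nu q$.
  If $(n,l)\neq(2,1)$, then $I_{l}$ is strictly decreasing on
  $[\nu,\infty)$. If $n=2$, then $I_{1}$ is strictly decreasing on
  $[\frac12,\infty)$ and $I_{1}(\frac12)<I_{1}(0)$.
\end{theorem}

The ordering \eqref{eq:hier} also gives information on
\eqref{eq:TS}, since it reduces the second variation at $f=1$ to
finitely many angular momenta. The maximizers of \eqref{eq:TS} can
only be unique up to modulations, so we put
\begin{equation*}
  \mathcal{M}=\{ce^{iy\cdot\omega}:c\in\mathbb{C},\ y\in\mathbb{R}^{n}\},
  \qquad
  C_{*}=\|\E1\|_{L^{q}}/\|1\|,
\end{equation*}
and denote by $d(f,\mathcal{M})$ the distance in $L^{2}(\Sph)$.

\begin{theorem}\label{the:local}
  Let $n\ge60$ and $q=\frac{2(n+1)}{n-1}$. There are
  $c,\delta_{0}>0$ such that
  \begin{equation*}
    \|\E f\|_{L^{q}}^{2}\le C_{*}^{2}\|f\|^{2}-c\,d(f,\mathcal{M})^{2}
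    \qquad\text{whenever}\quad
    d(f,\mathcal{M})\le\delta_{0}\|f\|.
  \end{equation*}
\end{theorem}

Together with \cite{GN}, this shows that constants are local
maximizers of the endpoint Tomas--Stein inequality in every
dimension. We do not prove global maximality at that exponent.
For large exponents, even or not, global maximality follows from a
short separate argument, which we include.

\begin{theorem}\label{the:large}
  For every $n\ge2$ there is $q_{1}(n)<\infty$ such that, for all real
  $q\ge q_{1}(n)$, we have $\|\E f\|_{L^{q}}\le C_{*}\|f\|$,
  with equality only for $f\in\mathcal{M}$.
\end{theorem}

In spectral terms, Theorem \ref{the:main} identifies the radial
potentials which couple most strongly to the density
$E'_{-\Delta}(\lambda)$ of the free spectral measure.

\begin{corollary}[Radial potentials]\label{cor:BS}
  Let $1<p<n$, $q=\frac{2p}{p-1}$, and let
  $V\in L^{p}(\mathbb{R}^{n})$ be radial and nonnegative. Then
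  for $\lambda>0$
  \begin{equation*}
    \|V^{1/2}E'_{-\Delta}(\lambda)V^{1/2}\|_{L^{2}\to L^{2}}\le
    \tfrac12|\Sph|^{-\frac1p}\Lambda_{0}^{2}\,
    \lambda^{\frac{n}{2p}-1}\|V\|_{L^{p}},
  \end{equation*}
  with equality for $V(x)=|\E1(\sqrt{\lambda}\,x)|^{q-2}$.
\end{corollary}

\begin{proof}
  After a dilation, $\lambda=1$. Since
  $E'_{-\Delta}(1)=\frac12(2\pi)^{-n}\E\E^{*}$, the left side is the
  supremum of $\frac12(2\pi)^{-n}\int V|\E f|^{2}dx$ over $\|f\|=1$.
  Apply H\"older's inequality in $r$ and then \eqref{eq:sharp}.
  Both are equalities if $f$ is constant and $V=|\E1|^{q-2}$.
\end{proof}

Our method shares some ingredients with the proof by D'Ancona and Yin \cite{DY} of a
weak type resolvent estimate in mixed norms at $q=\frac{2n}{n-1}$,
which builds on \cite{BRV,FS}. They reduce the estimate to a scalar
bound which is uniform in the order $\mu$. In the difficult region,
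before the turning point $r\simeq\mu$, they obtain this bound from the
nonoscillating modulus of the Hankel function $H^{(1)}_{\mu}$, using
that $r|H^{(1)}_{\mu}(r)|^{2}$ is monotone in $r$. To obtain a
sharp bound, we look for monotonicity of the modulus
in $\mu$. It appears once the phase of $H^{(1)}_{\mu}$ is taken as the
independent variable. The oscillating factor in \eqref{eq:arch} is
then the same for all orders, and the remaining weight decreases with
$\mu$ beyond the turning point. Only the first arch needs an averaging
argument.

The phase variable is a classical tool. Lorch and Szego \cite{LS} used
it to compare successive arches of a fixed function, and the
derivative of the phase with respect to $\mu$ is given by a formula of
Watson that underlies much of the theory of Bessel zeros; see
\cite{Elbert}. The main additional ingredients here are the lower
bound \eqref{eq:key}, which is asymptotically exact at the turning
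point, and the moment inequality of Lemma \ref{lem:moment}.

\section{Estimates for the phase}\label{sec:phase}

Throughout this section $\mu\ge0$ and $r>0$. We use the Wronskian
identity and Watson's formula \cite[\S3.63 and \S13.73]{Watson},
\begin{equation}\label{eq:watson}
  J_{\mu}Y_{\mu}'-Y_{\mu}J_{\mu}'=\frac{2}{\pi r},
  \qquad
  J_{\mu}\partial_{\mu}Y_{\mu}-Y_{\mu}\partial_{\mu}J_{\mu}
  =-\frac{2}{\pi}S,
\end{equation}
where
\begin{equation}\label{eq:S}
  S=S(\mu,r)=2\int_{0}^{\infty}K_{0}(2r\sinh t)\,e^{-2\mu t}dt.
\end{equation}
The modified Bessel functions are given by
\begin{equation}\label{eq:K}
  K_{j}(s)=\int_{0}^{\infty}e^{-s\cosh t}\cosh(jt)\,dt,
  \qquad j=0,1,
\end{equation}
and satisfy $K_{0}'=-K_{1}$, $(sK_{1})'=-sK_{0}$ and
$\int_{0}^{\infty}K_{0}\,ds=\frac\pi2$. We also recall that
\begin{equation}\label{eq:Jsmall}
  |J_{\mu}(r)|\le\frac{(r/2)^{\mu}}{\Gamma(\mu+1)},
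\end{equation}
and that $J_{\mu}(r)=O(r^{-1/2})$ as $r\to\infty$, locally
uniformly in $\mu$.

\subsection{Bounds for Watson's integral}

Define
\begin{equation*}
  \beta(\mu,r)=-\frac{r\,\partial_{r}S}{S},
  \qquad
  m=m(\mu)=\max_{0\le\phi\le\pi/2}
  \bigl(\mu+\tfrac12\sin\phi\bigr)\cos\phi.
\end{equation*}
Since $\sin\phi\cos\phi\le\frac12$ and
$(1+\sin\phi)\cos\phi\le\frac{3\sqrt3}{4}<\frac43$, we have
\begin{equation}\label{eq:m}
  0<m\le\mu+\tfrac14\quad(\mu\ge0),
  \qquad
  m\le(\mu-\tfrac12)+\tfrac23\quad(\mu\ge\tfrac12).
\end{equation}

\begin{proposition}\label{pro:beta}
  The function $r\mapsto rS(\mu,r)$ is positive, increasing and
  bounded by $\frac\pi2$. Moreover
  \begin{equation}\label{eq:key}
    \frac{10\,r}{11\,r+4m}\le\beta(\mu,r)\le1.
  \end{equation}
\end{proposition}

\begin{proof}
  Substitute $s=2r\sinh t$ in \eqref{eq:S} and in its derivative with
  respect to $r$. This gives
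  \begin{equation*}
    rS=\int_{0}^{\infty}K_{0}(s)\,h\Bigl(\frac{s}{2r}\Bigr)ds,
    \qquad
    rS\beta=\int_{0}^{\infty}sK_{1}(s)\,h\Bigl(\frac{s}{2r}\Bigr)ds,
  \end{equation*}
  where $h(x)=(1+x^{2})^{-1/2}e^{-2\mu\operatorname{arsinh}x}$.
  The function $h$ is positive and decreasing, with $h(0)=1$.
  This proves the assertions on $rS$, and hence also $\beta\le1$.

  For $x=\tan\phi$ we find
  \begin{equation*}
    -\frac{h'(x)}{h(x)}=\frac{2\mu}{\sqrt{1+x^{2}}}+\frac{x}{1+x^{2}}
    =(2\mu+\sin\phi)\cos\phi\le2m.
  \end{equation*}
  Thus, with $\sigma=m/r$, the function
  $F_{1}(s)=e^{\sigma s}h(s/2r)$ is nondecreasing. So is
  $F_{2}(s)=sK_{1}(s)/K_{0}(s)$, because
  $F_{2}'=s(K_{1}^{2}/K_{0}^{2}-1)$ and $K_{1}>K_{0}$.
  Let $\varpi$ be the probability measure proportional to
  $K_{0}(s)e^{-\sigma s}ds$. Chebyshev's inequality for two
  nondecreasing functions gives
  \begin{equation*}
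    \beta=\frac{\int F_{1}F_{2}\,d\varpi}{\int F_{1}\,d\varpi}
    \ge\int F_{2}\,d\varpi=
    \frac{\int_{0}^{\infty}sK_{1}(s)e^{-\sigma s}ds}
         {\int_{0}^{\infty}K_{0}(s)e^{-\sigma s}ds}.
  \end{equation*}
  By \eqref{eq:K}, the last quotient equals $(W+\sigma W')/W$, where
  \begin{equation}\label{eq:W}
    W(\sigma)=\int_{0}^{\infty}\frac{dt}{\cosh t+\sigma}.
  \end{equation}
  Lemma \ref{lem:W} bounds it from below by $10/(11+4\sigma)$.
\end{proof}

\subsection{The derivative with respect to the order}

In the next statement the exponent $b$ in \eqref{eq:arch} is arbitrary.

\begin{proposition}\label{pro:der}
  Let $q\ge2$, $b\in\mathbb{R}$ and $l\ge1$. On the interval of those
  $\mu\ge0$ with $q\mu+b>0$, the function $I_{l}$ is of class $C^{1}$
  and
  \begin{equation}\label{eq:der}
    I_{l}'(\mu)=\int_{j_{\mu,l-1}}^{j_{\mu,l}}
    \Bigl(b+1-\frac{q+2}{2}\,\beta\Bigr)S\,|J_{\mu}|^{q}\,r^{b}dr.
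  \end{equation}
  If $b<\frac q2-1$, the same formula holds for $I=\sum_{l}I_{l}$,
  with the integral taken over $(0,\infty)$.
\end{proposition}

\begin{proof}
  Let $M=|H^{(1)}_{\mu}(r)|>0$ and write
  \begin{equation*}
    J_{\mu}=M\sin\theta,\qquad Y_{\mu}=-M\cos\theta,
  \end{equation*}
  where $\theta=\theta(\mu,r)$ is smooth and tends to $0$ as
  $r\downarrow0$. This normalization is possible because
  $Y_{\mu}\to-\infty$ while $J_{\mu}$ stays bounded.
  The identities \eqref{eq:watson} become
  \begin{equation*}
    M^{2}\partial_{r}\theta=\frac{2}{\pi r},
    \qquad
    M^{2}\partial_{\mu}\theta=-\frac2\pi S.
  \end{equation*}
  Hence $r\mapsto\theta$ is a diffeomorphism of $(0,\infty)$, and it
  maps $j_{\mu,l}$ to $l\pi$.

  We now take $(\mu,\theta)$ as independent variables. The inverse
  function $r=r(\mu,\theta)$ satisfies
  \begin{equation*}
    \partial_{\theta}\log r=\tfrac\pi2M^{2},
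    \qquad
    \partial_{\mu}\log r=S(\mu,r).
  \end{equation*}
  Equating the mixed derivatives, we get
  $\partial_{\mu}\log M^{2}=-\beta S$ at fixed $\theta$. Therefore
  \begin{equation*}
    I_{l}(\mu)=\frac\pi2\int_{(l-1)\pi}^{l\pi}
    |\sin\theta|^{q}\,M^{q+2}r^{b+1}d\theta,
    \qquad
    \partial_{\mu}\log(M^{q+2}r^{b+1})=
    \Bigl(b+1-\frac{q+2}{2}\,\beta\Bigr)S.
  \end{equation*}
  Differentiating under the integral and returning to the variable $r$
  gives \eqref{eq:der}.

  To justify this, note that by Proposition \ref{pro:beta} the
  integrand in \eqref{eq:der} is $O(|J_{\mu}|^{q}r^{b-1})$.
  By \eqref{eq:Jsmall} it has an integrable majorant near $r=0$,
  locally uniformly in $\mu$. So the right side of \eqref{eq:der} is
  continuous in $\mu$, and Fubini's theorem gives the integrated form
  of \eqref{eq:der}. If $b<\frac q2-1$, then $I$ is finite and the
  majorant can be chosen integrable on $(0,\infty)$, so we may sum
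  over $l$.
\end{proof}

\section{Estimates for the Bessel norms}\label{sec:norms}

\subsection{Proof of Theorem \ref{the:arch}}

Now $b=n-1-\nu q$, so $q\mu+b\ge n-1$ for $\mu\ge\nu$. We write
\eqref{eq:der} as
\begin{equation}\label{eq:der2}
  -\frac{2}{q+2}\,I_{l}'(\mu)=
  \int_{j_{\mu,l-1}}^{j_{\mu,l}}(\beta-\alpha)\,S\,|J_{\mu}|^{q}r^{b}dr,
  \qquad
  \alpha=\frac{2n-(n-2)q}{q+2}.
\end{equation}
The number $\alpha$ decreases with $q$, hence $q\ge\frac{2n}{n-1}$
implies
\begin{equation}\label{eq:alpha}
  \alpha\le\frac{n}{2n-1}\le\frac23.
\end{equation}
If $\alpha\le0$, that is if $n\ge3$ and $q\ge\frac{2n}{n-2}$, the
theorem follows from $\beta>0$. We assume from now on that $\alpha>0$.

\medskip
\emph{The arches with $l\ge2$.}
Lemma \ref{lem:moment}, applied with exponent $2$ and $\delta=0$,
shows that
\begin{equation}\label{eq:zero}
  j_{\mu,1}>\mu+\tfrac12\qquad\text{for}\quad\mu>0.
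\end{equation}
On these arches we thus have $r>m$, and \eqref{eq:key} gives
$\beta>\frac23\ge\alpha$. Hence $I_{l}'(\mu)<0$ for all $\mu>\nu$.

\medskip
\emph{The first arch.}
Let $\mu>\max\{\nu,\frac12\}$. The function
\begin{equation*}
  \Phi(r)=\frac{10}{11+4m/r}-\alpha
\end{equation*}
is increasing and vanishes at some $r_{0}>0$. Since $rS$ is also
increasing, Proposition \ref{pro:beta} gives
\begin{equation*}
  (\beta-\alpha)\,rS\ge\Phi(r)\,rS\ge\Phi(r)\,r_{0}S(\mu,r_{0})
  \qquad\text{for all}\quad r>0.
\end{equation*}
By \eqref{eq:der2}, to prove $I_{1}'(\mu)<0$ it suffices to show that
$\int\Phi\,dP>0$, where $P$ is the probability measure on
$(0,j_{\mu,1})$ proportional to $J_{\mu}^{q}r^{b-1}dr$. Put
\begin{equation*}
  \delta=\frac{2-b}{q}=\nu-\frac{n-3}{q},
  \qquad
  \kappa=\sqrt{\mu^{2}-\delta^{2}},
  \qquad
  c_{q}=\frac{\sqrt{q-1}}{q}.
\end{equation*}
Here $\delta>0$ because $b\le\frac{1}{n-1}$, and we shall see in each
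case below that $\delta<\mu$. Lemma \ref{lem:moment} then says that
$\int r^{-1}dP<(\kappa+c_{q})^{-1}$. As $\Phi$ is a convex decreasing
function of $1/r$, Jensen's inequality yields
\begin{equation*}
  \int\Phi\,dP>\frac{10}{11+4m/(\kappa+c_{q})}-\alpha.
\end{equation*}
The right side is nonnegative exactly when
\begin{equation}\label{eq:goal}
  A(\kappa+c_{q})\ge m,
  \qquad\text{where}\quad A=\frac{5}{2\alpha}-\frac{11}{4}.
\end{equation}
Note that $A\ge1$ by \eqref{eq:alpha}. We check \eqref{eq:goal} using
\eqref{eq:m}.
\begin{itemize}
  \item $n=2$. Here $q\ge4$, $\delta=\frac1q\le\frac14$ and
  $A=\frac{5q-12}{8}\ge\frac q4$. Thus
  $\kappa\ge\mu-\delta^{2}/\mu\ge\mu-\frac18$ and
  $Ac_{q}\ge\frac{\sqrt3}{4}>\frac38$. It follows that
  $A(\kappa+c_{q})>\mu+\frac14\ge m$.

  \item $n=3$. Here $3\le q<6$, $\delta=\frac12$ and
  $\alpha=\frac{6-q}{q+2}\le\frac{3}{q+2}$, so that
  $A\ge\frac{10q-13}{12}\ge\frac{17q}{36}$. Thus
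  $\kappa\ge\mu-\frac12$ and $Ac_{q}\ge\frac{17\sqrt2}{36}>\frac23$.
  It follows that $A(\kappa+c_{q})>(\mu-\frac12)+\frac23\ge m$.

  \item $n\ge4$. Here $2<q<\frac{2n}{n-2}\le4$, so that
  $c_{q}\ge\frac14$ and $\delta<\frac{3\nu}{n}\le\frac34\mu$. Also
  $\alpha\le\frac47$, which gives $A\ge\frac{13}{8}$. Thus
  $A\kappa\ge\frac{13\sqrt7}{32}\mu>\mu$, and
  $A(\kappa+c_{q})>\mu+\frac14\ge m$.
\end{itemize}

\medskip
\emph{The first arch of $J_{0}$.}
It remains to prove $I_{1}(\frac12)<I_{1}(0)$ when $n=2$, so that
$b=1$ and $q\ge4$. From $J_{0}(r)\ge1-r^{2}/4$ we get
\begin{equation*}
  I_{1}(0)\ge\int_{0}^{2}\Bigl(1-\frac{r^{2}}{4}\Bigr)^{q}r\,dr
  =\frac{2}{q+1}.
\end{equation*}
The symmetry $r\mapsto\pi-r$ and the bound
$\sin r\le4r(\pi-r)/\pi^{2}$ on $[0,\pi]$ give
\begin{equation*}
  \int_{0}^{\pi}\frac{\sin^{4}r}{r}\,dr=
  \frac\pi2\int_{0}^{\pi}\frac{\sin^{4}r}{r(\pi-r)}\,dr\le
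  \frac2\pi\int_{0}^{\pi}\sin^{3}r\,dr=\frac{8}{3\pi}.
\end{equation*}
Since $J_{1/2}^{2}=\frac{2\sin^{2}r}{\pi r}$ and $\sin^{2}r\le r$,
we conclude that
\begin{equation*}
  I_{1}(\tfrac12)\le
  \frac{32}{3\pi^{3}}\Bigl(\frac2\pi\Bigr)^{\frac{q-4}{2}}
  <\frac25\Bigl(1+\frac{q-4}{5}\Bigr)^{-1}=\frac{2}{q+1},
\end{equation*}
where we used $\pi>3$ and $\log\frac\pi2>\frac25$.
\qed

\subsection{Proof of Theorem \ref{the:main}}

We have $\Lambda_{k}^{q}=\sum_{l}I_{l}(\nu+k)$, and the sum is finite
because $q>\frac{2n}{n-1}$ means $b<\frac q2-1$. By Theorem
\ref{the:arch} each term decreases strictly with $k$. This proves
\eqref{eq:hier}.

The rest is the reduction used in \cite{COS}. The classical formula
\begin{equation}\label{eq:waves}
  \E f(r\omega)=(2\pi)^{n/2}\sum_{k\ge0}
  i^{k}\,r^{-\nu}J_{\nu+k}(r)\,f_{k}(\omega)
\end{equation}
(see \cite[Chapter IV]{SW}), orthogonality and the triangle inequality
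give
\begin{equation*}
  (2\pi)^{-n}\|\E f\|_{L^{q}_{r}L^{2}_{\omega}}^{2}=
  \Bigl\|\sum_{k}\|f_{k}\|^{2}\,r^{-2\nu}J_{\nu+k}^{2}
  \Bigr\|_{L^{q/2}(r^{n-1}dr)}
  \le\sum_{k}\Lambda_{k}^{2}\|f_{k}\|^{2},
\end{equation*}
with equality when only one degree is present.
Now \eqref{eq:sharp} follows from \eqref{eq:hier}.
\qed

\section{Tomas--Stein type estimates}\label{sec:TS}

We first fix the symmetries. Let $\Omega=|\Sph|$ and $f\ne0$.
By \eqref{eq:waves} and density, $\E f$ vanishes at infinity, so
$|\E f|$ attains a positive maximum. Projecting on the functions
$e^{iy\cdot\omega}$, we see that
$d(f,\mathcal{M})^{2}=\|f\|^{2}-\Omega^{-1}\max|\E f|^{2}$.
After multiplying $f$ by a nonzero element of $\mathcal{M}$, we may
assume that the maximum is at the origin and that $\E f(0)=\Omega$.
Then
\begin{equation}\label{eq:normal}
  f=1+g,\qquad
  \E g(0)=0,\qquad
  \nabla\operatorname{Re}\E g(0)=0,\qquad
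  \|g\|=d(f,\mathcal{M}).
\end{equation}
In particular $\|f\|^{2}=\Omega+\|g\|^{2}$, and $\E g$ has mean zero
on every sphere centered at the origin.

\subsection{Bounds for the second variation}\label{sub:second}

In this subsection and the next one,
\begin{equation*}
  \textstyle
  n\ge60,\qquad
  \epsilon=\frac{2}{n-1},\qquad
  q=2+2\epsilon,\qquad
  b=n-1-\nu q=\epsilon-1.
\end{equation*}
As in \cite{GN}, the second variation is governed by the numbers
\begin{equation*}
  \lambda_{k}=\Lambda_{0}^{-q}\int_{0}^{\infty}
  |J_{\nu}|^{q-2}J_{\nu+k}^{2}\,r^{b}dr.
\end{equation*}
H\"older's inequality gives
\begin{equation}\label{eq:holder}
  \lambda_{k}\le\Lambda_{k}^{2}/\Lambda_{0}^{2}.
\end{equation}
Let $\langle\varphi\rangle_{\mu}$ be the mean of $\varphi$ with
respect to the measure $|J_{\mu}|^{q}r^{b}dr$ on $(0,\infty)$.
We estimate such means by comparison with the case $\epsilon=0$.

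\begin{lemma}\label{lem:means}
  For $\nu\le\mu\le\nu+3$ we have
  \begin{equation*}
    \langle r^{-1}\rangle_{\mu}\le\frac1\mu,
    \qquad
    \langle S\beta\rangle_{\mu}\ge\frac{0.76}{2\mu},
    \qquad
    \langle r^{-4}\rangle_{\mu}\ge
    0.76\cdot\frac{3}{8(\mu^{2}-1)(\mu^{2}-4)}.
  \end{equation*}
\end{lemma}

\begin{proof}
  Note that $\mu\ge29$. Apply Lemma \ref{lem:moment} with
  $\delta=\frac{1-b}{q}\in(0,1)$. Since
  $\kappa+c_{q}\ge\mu-\frac1\mu+\frac14>\mu$, the mean of $r^{-1}$ on
  the first arch is less than $1/\mu$. On the other arches $r>\mu$ by
  \eqref{eq:zero}. This proves the first bound.

  Put $G=rJ_{\mu}^{2}$, so that
  $|J_{\mu}|^{q}r^{b}=G^{1+\epsilon}r^{-2}$.
  The Weber--Schafheitlin formula \cite[\S13.41]{Watson} gives
  \begin{equation}\label{eq:WS}
    \int_{0}^{\infty}G\,r^{-2}dr=\frac{1}{2\mu},
    \qquad
    \int_{0}^{\infty}G\,r^{-6}dr=
    \frac{3}{16\mu(\mu^{2}-1)(\mu^{2}-4)}.
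  \end{equation}
  Differentiating the first identity by Proposition \ref{pro:der},
  with exponents $2$ and $-1$ in place of $q$ and $b$, we also get
  \begin{equation}\label{eq:WS2}
    \int_{0}^{\infty}S\beta\,G\,r^{-2}dr=\frac{1}{4\mu^{2}}.
  \end{equation}

  We now compare $G^{1+\epsilon}$ with $G$. For $\mu\ge1$ one has
  $J_{\mu}^{2}\le\frac12$ everywhere \cite[(10.14.1)]{DLMF}, and
  $J_{\mu}^{2}\sqrt{r^{2}-\mu^{2}}\le\frac2\pi$ for $r\ge\mu$
  \cite[\S13.74]{Watson}. Hence $G\le\frac\mu2+1\le\frac{n+8}{4}$.
  In the other direction, the convex function $G^{1+\epsilon}$ lies
  above its tangent line at $G=\frac1{30}$, and
  $\frac{\epsilon}{30}\le\frac1{885}$. Thus
  \begin{equation}\label{eq:tilt}
    30^{-\epsilon}(G-G_{*})\le G^{1+\epsilon}\le
    \Bigl(\frac{n+8}{4}\Bigr)^{\epsilon}G,
    \qquad G_{*}=\min\Bigl\{G,\frac1{885}\Bigr\}.
  \end{equation}
  For $r\le\mu/2$, from \eqref{eq:Jsmall} and
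  $\Gamma(\mu+1)\ge(\mu/e)^{\mu}$ we obtain
  \begin{equation*}
    G\le\frac\mu2\Bigl(\frac e4\Bigr)^{2\mu}
    \Bigl(\frac{2r}{\mu}\Bigr)^{2\mu+1}
    \le\frac1{885}\Bigl(\frac{2r}{\mu}\Bigr)^{59}.
  \end{equation*}
  Therefore, for $p=3$ and $p=6$,
  \begin{equation*}
    \int_{0}^{\infty}G_{*}\,r^{-p}dr\le
    \frac1{885}\Bigl(\frac2\mu\Bigr)^{p-1}
    \Bigl(\frac1{60-p}+\frac1{p-1}\Bigr).
  \end{equation*}
  Recalling that $S\beta\le\frac{\pi}{2r}$, this gives
  \begin{equation*}
    \int_{0}^{\infty}S\beta\,G_{*}\,r^{-2}dr\le
    \frac{3\pi}{1770\mu^{2}}<\frac1{20}\cdot\frac1{4\mu^{2}},
    \qquad
    \int_{0}^{\infty}G_{*}\,r^{-6}dr\le
    \frac{7}{885\mu^{5}}<\frac1{20}\cdot\frac{3}{16\mu^{5}}.
  \end{equation*}
  By \eqref{eq:WS}--\eqref{eq:tilt}, both $\varphi=S\beta$ and
  $\varphi=r^{-4}$ then satisfy
  \begin{equation*}
    \langle\varphi\rangle_{\mu}\ge
    \frac{19}{20}\Bigl(\frac{15(n+8)}{2}\Bigr)^{-\frac{2}{n-1}}
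    \,2\mu\int_{0}^{\infty}\varphi\,G\,r^{-2}dr.
  \end{equation*}
  The second factor increases with $n$, and for $n=60$ it equals
  $510^{-2/59}>\frac45$. Since $\frac{19}{20}\cdot\frac45=0.76$, the
  last two bounds follow.
\end{proof}

\begin{proposition}\label{pro:gap}
  We have $\lambda_{1}<1$ and $(q-1)\sup_{k\ge2}\lambda_{k}<1$.
\end{proposition}

\begin{proof}
  By \eqref{eq:holder} and \eqref{eq:hier}, $\lambda_{1}<1$ and
  $\lambda_{k}\le\Lambda_{3}^{2}/\Lambda_{0}^{2}$ for all $k\ge3$.
  So we only need to estimate $\Lambda_{3}$ and $\lambda_{2}$.

  For $\nu\le\mu\le\nu+3$, Proposition \ref{pro:der} and Lemma
  \ref{lem:means} give
  \begin{equation*}
    -\frac{I'(\mu)}{I(\mu)}=
    (2+\epsilon)\langle S\beta\rangle_{\mu}
    -\epsilon\langle S\rangle_{\mu}
    \ge\frac{0.76}{\mu}-\frac{\pi}{59\mu}\ge\frac{0.7}{\mu}.
  \end{equation*}
  We integrate in $\mu$ and use $\Lambda_{k}^{q}=I(\nu+k)$:
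  \begin{equation*}
    \log\frac{\Lambda_{0}^{2}}{\Lambda_{3}^{2}}\ge
    0.7\,\frac{n-1}{n+1}\log\frac{n+4}{n-2}\ge
    0.7\cdot\frac{59}{61}\cdot\frac{6}{n+1}>\frac{4.06}{n+1}.
  \end{equation*}
  On the other hand,
  \begin{equation*}
    \log(q-1)=\log\frac{n+3}{n-1}\le
    \frac{2}{n-1}+\frac{2}{n+3}<\frac{4.01}{n+1}.
  \end{equation*}
  Here the logarithms were estimated by the midpoint and the trapezoid
  rule for $1/x$. Hence $(q-1)\Lambda_{3}^{2}<\Lambda_{0}^{2}$.

  To estimate $\lambda_{2}$, let $u=r^{-\nu}J_{\nu}$ and
  $N_{s}=\int_{0}^{\infty}|u|^{q}r^{n-1-s}dr$, so that
  $N_{s}/N_{0}=\langle r^{-s}\rangle_{\nu}$. As a radial function on
  $\mathbb{R}^{n}$, $u$ solves $\Delta u=-u$, whence
  $\frac1q\Delta|u|^{q}=(q-1)|u|^{q-2}(u')^{2}-|u|^{q}$. Also
  $\Delta r^{-2}=-2(n-4)r^{-4}$. Integrating by parts, we find
  \begin{align*}
    \int_{0}^{\infty}|u|^{q-2}uu'\,r^{n-2}dr&=-\frac{n-2}{q}N_{2},\\
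    (q-1)\int_{0}^{\infty}|u|^{q-2}(u')^{2}\,r^{n-3}dr
    &=N_{2}-\frac{2(n-4)}{q}N_{4}.
  \end{align*}
  The recurrence relations give $r^{-\nu}J_{\nu+2}=-u-\frac nru'$.
  Consequently
  \begin{equation*}
    \lambda_{2}N_{0}=N_{0}
    +\Bigl(\frac{n^{2}}{q-1}-\frac{2n(n-2)}{q}\Bigr)N_{2}
    -\frac{2n^{2}(n-4)}{q(q-1)}N_{4}.
  \end{equation*}
  For our value of $q$, this reads
  \begin{equation*}
    (n+3)(1-\lambda_{2})=
    z^{2}-\frac{6n(n-1)}{n+1}\langle r^{-2}\rangle_{\nu},
    \qquad
    z^{2}=\frac{n^{2}(n-1)^{2}(n-4)}{n+1}\langle r^{-4}\rangle_{\nu},
  \end{equation*}
  with $z>0$. By Cauchy--Schwarz the subtracted term is at most
  $6z/\sqrt{(n+1)(n-4)}\le\frac{6z}{58}$. By Lemma \ref{lem:means},
  \begin{equation*}
    z^{2}\ge0.76\cdot\frac{6n(n-1)^{2}}{(n+1)(n+2)(n-6)}\ge4.56,
  \end{equation*}
  so $z>2.1$. Hence $(n+3)(1-\lambda_{2})\ge z(z-\frac6{58})>4$,
  that is, $\lambda_{2}<\frac{n-1}{n+3}=\frac1{q-1}$.
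\end{proof}

\subsection{Proof of Theorem \ref{the:local}}

Normalize $f$ as in \eqref{eq:normal}; then $\|g\|$ is small if
$\delta_{0}$ is small. Write $g=g^{(1)}+ig^{(2)}$ with
$g^{(j)}(-\omega)=\overline{g^{(j)}(\omega)}$. The functions
$\E g^{(j)}$ are real and
$\|g\|^{2}=\|g^{(1)}\|^{2}+\|g^{(2)}\|^{2}$. By \eqref{eq:normal},
$g^{(1)}$ has no components of degree $0$ or $1$, and $g^{(2)}$ has
none of degree $0$.

Let $U=\E1$. Since $2<q<3$, the Hessian of $\zeta\mapsto|\zeta|^{q}$
is H\"older continuous of order $q-2$ on $\mathbb{C}$.
Taylor's formula and \eqref{eq:TS} give
\begin{equation*}
  \|\E f\|_{L^{q}}^{q}=\|U\|_{L^{q}}^{q}+
  \frac q2\int|U|^{q-2}
  \bigl[(q-1)(\E g^{(1)})^{2}+(\E g^{(2)})^{2}\bigr]dx
  +O(\|g\|^{q}).
\end{equation*}
There is no linear term, because $U$ is radial and $\E g$ has zero
spherical means. By \eqref{eq:waves}, for every $\psi\in L^{2}(\Sph)$,
\begin{equation*}
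  \int|U|^{q-2}|\E\psi|^{2}dx=
  \Omega^{-1}\|U\|_{L^{q}}^{q}\sum_{k}\lambda_{k}\|\psi_{k}\|^{2}.
\end{equation*}
Set $\gamma=\max\{\lambda_{1},(q-1)\sup_{k\ge2}\lambda_{k}\}$, which is
less than $1$ by Proposition \ref{pro:gap}. Raising the expansion to
the power $2/q$, we obtain
\begin{equation*}
  \|\E f\|_{L^{q}}^{2}\le
  C_{*}^{2}\bigl(\Omega+\gamma\|g\|^{2}\bigr)+O(\|g\|^{q})
  =C_{*}^{2}\|f\|^{2}-C_{*}^{2}(1-\gamma)\|g\|^{2}+O(\|g\|^{q}).
\end{equation*}
As $q>2$, the error is absorbed when $\delta_{0}$ is small.
\qed

\subsection{Proof of Theorem \ref{the:large}}

Let $n\ge2$ and $q\ge8$. All constants in this proof depend only on
$n$. Suppose that $f\neq0$ and $\|\E f\|_{L^{q}}\ge C_{*}\|f\|$.
Normalize $f$ as in \eqref{eq:normal}, and put
\begin{equation*}
  u=\Omega^{-1}\E1,\qquad w=\Omega^{-1}\E g,\qquad
  t=\Omega^{-1/2}\|g\|.
\end{equation*}
We must show that $t=0$ if $q$ is large. We have $|u+w|\le1$, and our
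assumption reads
\begin{equation}\label{eq:assume}
  (1+t^{2})^{q/2}\|u\|_{L^{q}}^{q}\le\|u+w\|_{L^{q}}^{q}.
\end{equation}
Since $u\ge1-\frac{|x|^{2}}{2n}$, we have
$\|u\|_{L^{q}}^{q}\gtrsim q^{-n/2}$. By \eqref{eq:TS}, the right side
of \eqref{eq:assume} is at most
$\|u+w\|_{L^{6}}^{6}\lesssim(1+t^{2})^{3}$. Thus
$(1+t^{2})^{q/2-3}\lesssim q^{n/2}$, so $t\to0$ as $q\to\infty$,
uniformly in $f$.

Let $\rho=\min\{1,|x|\}$. From \eqref{eq:normal} we get $|w|\le t\rho$
and $|\operatorname{Re}w|\le t\rho^{2}$. Moreover
$u^{2}\le1-c\rho^{2}$, since $u$ has a nondegenerate maximum at the
origin, $|u|<1$ elsewhere, and $u\to0$ at infinity. For large $q$, the
functions $u_{s}=u+sw$, $0\le s\le1$, therefore satisfy
\begin{equation*}
  |u_{s}|\le e^{-c'\rho^{2}},
  \qquad
  |\operatorname{Re}(\overline{u_{s}}w)|\le2t\rho^{2}.
\end{equation*}
Consider
\begin{equation*}
  \partial_{s}^{2}|u_{s}|^{q}=q|u_{s}|^{q-2}|w|^{2}+
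  q(q-2)|u_{s}|^{q-4}\bigl(\operatorname{Re}(\overline{u_{s}}w)\bigr)^{2}.
\end{equation*}
For $|x|\le1$ this is
$O\bigl(t^{2}(q|x|^{2}+q^{2}|x|^{4})e^{-c'(q-4)|x|^{2}}\bigr)$.
For $|x|\ge1$ it is at most $q^{2}e^{-c'(q-6)}|u_{s}|^{4}|w|^{2}$,
and $\int|u_{s}|^{4}|w|^{2}dx\lesssim t^{2}$ by \eqref{eq:TS}.
So its integral over $\mathbb{R}^{n}$ is $O(t^{2}q^{-n/2})$.
The first derivative of $\int|u_{s}|^{q}dx$ vanishes at $s=0$, since
$w$ has zero spherical means. Hence
\begin{equation*}
  \|u+w\|_{L^{q}}^{q}\le(1+Ct^{2})\|u\|_{L^{q}}^{q}.
\end{equation*}
Comparing with \eqref{eq:assume} gives $\frac q2t^{2}\le Ct^{2}$,
which forces $t=0$ once $q>2C$.
\qed

\section{Appendix}\label{sec:app}

Two elementary lemmas were used above. We start with the rational
bound needed for \eqref{eq:key}.

\begin{lemma}\label{lem:W}
  The function $W$ in \eqref{eq:W} satisfies
  \begin{equation*}
    (11+4\sigma)(W+\sigma W')\ge10\,W,\qquad\sigma>0.
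  \end{equation*}
\end{lemma}

\begin{proof}
  Integrating the identity
  \begin{equation*}
    \frac{d}{dt}\,\frac{\sinh t}{\cosh t+\sigma}=
    \frac{\sigma}{\cosh t+\sigma}
    +\frac{1-\sigma^{2}}{(\cosh t+\sigma)^{2}}
  \end{equation*}
  over $(0,\infty)$ gives $(1-\sigma^{2})W'-\sigma W=-1$. Hence
  $(1-\sigma^{2})(W+\sigma W')=W-\sigma$, and
  \begin{equation*}
    (1-\sigma^{2})\bigl[(11+4\sigma)(W+\sigma W')-10W\bigr]=QD,
  \end{equation*}
  where
  \begin{equation*}
    Q=10\sigma^{2}+4\sigma+1,\qquad
    D=W-R,\qquad
    R=\frac{4\sigma^{2}+11\sigma}{Q}.
  \end{equation*}
  By continuity at $\sigma=1$, it is enough to show that $D$ has the
  sign of $1-\sigma$. Since $R'=(11+8\sigma-94\sigma^{2})/Q^{2}$, the
  equation for $W$ yields
  \begin{align*}
    (1-\sigma^{2})D'-\sigma D
    &=-\frac{4(3+4\sigma-20\sigma^{2}+6\sigma^{3}
      +17\sigma^{4}-10\sigma^{5})}{Q^{2}}\\
    &=-\frac{4(1-\sigma)^{3}(1+\sigma)(3+10\sigma)}{Q^{2}}.
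  \end{align*}
  Thus for $\sigma\ne1$
  \begin{equation*}
    \bigl(|1-\sigma^{2}|^{1/2}D\bigr)'=
    -|1-\sigma^{2}|^{1/2}\,\frac{4(1-\sigma)^{2}(3+10\sigma)}{Q^{2}}<0.
  \end{equation*}
  The function $|1-\sigma^{2}|^{1/2}D$ is continuous and vanishes at
  $\sigma=1$, so it has the sign of $1-\sigma$.
\end{proof}

The other lemma bounds from below the center of mass of the first arch.

\begin{lemma}\label{lem:moment}
  Let $q\ge2$ and $0\le\delta<\mu$, and put
  $\kappa=\sqrt{\mu^{2}-\delta^{2}}$, $c_{q}=\sqrt{q-1}/q$. Then
  \begin{equation*}
    \int_{0}^{j_{\mu,1}}J_{\mu}^{q}\,r^{1-q\delta}dr>
    (\kappa+c_{q})\int_{0}^{j_{\mu,1}}J_{\mu}^{q}\,r^{-q\delta}dr.
  \end{equation*}
\end{lemma}

\begin{proof}
  All integrals below are over $(0,j_{\mu,1})$, and a dot denotes
  $r\partial_{r}$. The function $v=r^{-\delta}J_{\mu}$ is positive on
  this interval and vanishes at its right end, while $v$ and $\dot v$
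  are $O(r^{\mu-\delta})$ at the origin. Bessel's equation becomes
  \begin{equation*}
    \ddot v+2\delta\dot v+(r^{2}-\kappa^{2})v=0.
  \end{equation*}
  Multiplying by $v^{q-1}/r$ and integrating by parts, we get
  \begin{equation*}
    (q-1)\int v^{q-2}\dot v^{2}\,\frac{dr}{r}=
    \int(r^{2}-\kappa^{2})v^{q}\,\frac{dr}{r}.
  \end{equation*}
  Another integration by parts gives
  $\int(r-\kappa)v^{q-1}\dot v\,\frac{dr}{r}=-\frac1q\int v^{q}dr$.
  Since $(r^{2}-\kappa^{2})+(r-\kappa)^{2}=2r(r-\kappa)$, expanding
  the square yields
  \begin{equation*}
    \int v^{q-2}\bigl(\sqrt{q-1}\,\dot v+(r-\kappa)v\bigr)^{2}\frac{dr}{r}
    =2\int(r-\kappa-c_{q})\,v^{q}dr.
  \end{equation*}
  The left side is strictly positive, because $\dot v\ne0$ at
  $r=j_{\mu,1}$.
\end{proof}

\end{document}
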